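# Exact normal forms and a Hill quantization rule for semiclassical wells on phase space loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleporte and Vũ Ngọc conjugated a semiclassical operator with a non-degenerate well on a closed curve to $g_h(hD_\theta)^2+hV_h(\theta)$, modulo $O(h^\infty)$. We extend this normal form to wells of any finite order. For analytic symbols we make the remainder exponentially small, and then remove it entirely on a spectral window independent of $h$. We also reduce the spectral problem to an ordinary differential equation, which for non-degenerate wells is a single Hill equation. As an application we compute the tunnelling splitting between two mini-wells on the loop.

## 1. Introduction

### 1.1 Setting

Let $X=\mathbb R$ or $X=\mathbb T=\mathbb R/2\pi\mathbb Z$, and write $z=(x,\eta)\in T^*X$. Let $P=p^w(x,hD_x;h)$ have a real Weyl symbol $p\sim\sum h^np_n$ in $S(\mathfrak m)$, where $\mathfrak m\ge1$ is an order function. We call this the *smooth case*. Throughout, $h>0$ is small.

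In the *analytic case* we also assume that $p$ and the $p_n$ are holomorphic in a fixed tube around $T^*X$, and that
$$\Big|p-\sum_{n<M}h^np_n\Big|\le C^{M+1}M!\,h^M\,\mathfrak m(\operatorname{Re}z),\qquad M\ge0.\tag{1}$$

*Negligible* means $O(h^\infty)$ in the smooth case, and $O(e^{-c/h})$ for some $c>0$ in the analytic case. We write $A\equiv B$ if $\|A-B\|$ is negligible. A *symbol* is a function with an asymptotic expansion in powers of $h$. In the analytic case, symbols must be holomorphic on a fixed complex neighbourhood of their domain and satisfy (1) with $\mathfrak m=1$.

We normalize the critical value to $0$ and consider two hypotheses.

**(W)** Near an embedded closed curve $\gamma$ we have $p_0=f^k$, where $k\ge2$, $f$ is smooth, $\gamma=\{f=0\}$ and $df\ne0$.

**(G)** $p_0>0$ off $\gamma$, and $p_0\ge\mathfrak m/C$ outside a compact set.

For $k=2$, (W) is the Morse–Bott hypothesis of [DV]. Under (G), $k$ is even and $P$ is self-adjoint and bounded below. For small $\epsilon$, its spectrum below $\epsilon$ consists of $O(1/h)$ eigenvalues, with eigenfunctions microlocalized in $\{p_0\le\epsilon\}$; see [Z]. We write $E_0(A)\le E_1(A)\le\cdots$ for the min-max values of an operator $A$.

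Let $\kappa(\theta,I)$ be action-angle coordinates for $f$, with $\gamma=\{I=I_0\}$ and $I_0=\frac1{2\pi}\oint_\gamma\eta\,dx$. Put $\xi=I-I_0$. Then
$$\kappa^*(\eta\,dx)=I\,d\theta+d\sigma,\qquad p_0\circ\kappa=F_0(\xi),$$
where $\sigma$ is single-valued and $F_0$ vanishes to order exactly $k$ at $0$. In the analytic case $f,\kappa,\sigma,F_0$ are analytic.

On $L^2(\mathbb T)$ let $e_n=(2\pi)^{-1/2}e^{in\theta}$ and $\xi_n=hn-I_0$. The Weyl quantization of $a=\sum_j\hat a_j(\xi)e^{ij\theta}$ is given by
$$\langle \mathrm{Op}(a)e_n,e_m\rangle=\hat a_{m-n}\big(\tfrac{\xi_m+\xi_n}2\big).$$
Functions of $\xi$ thus act as functions of $hD_\theta-I_0$. Let $\Pi_\delta$ project onto the span of the $e_n$ with $|\xi_n|\le\delta$, and set $\mathrm{Op}_\delta(a)=\Pi_\delta \mathrm{Op}(a)\Pi_\delta$. We write $\operatorname{av}$ for the average in $\theta$.

### 1.2 Previous results

Deleporte and Vũ Ngọc [DV, Theorem 1.1] proved that, for $k=2$, $P$ is microlocally conjugate near $\gamma$ to $g_h(hD_\theta)^2+hV_h(\theta)+O(h^\infty)$. They deduced Bohr–Sommerfeld descriptions in two overlapping energy regimes. To my knowledge this is the best known normal form near a critical loop. For the lowest eigenvalues of mini-wells, see [HS1, De].

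In the analytic category, exponentially accurate results are known at regular energies (Duraffour [Du], Deleporte–Le Floch [DL]). They are also known at isolated non-degenerate critical points (see Helffer–Sjöstrand [HS2, Appendix b], and Réguer [Re] with its references). These results do not cover a curve of critical points.

Sharp tunnelling formulas related to ours are known for Schrödinger operators on the circle [BHR1] and for the magnetic Neumann Laplacian [BHR2]. Duraffour and Raymond [DR] treat $a(hD_x)+hb^w$ on $\mathbb R$, whose minimal set is a straight line.

### 1.3 New results

**Theorem 1 (any order; exponentially small remainder).** *Assume (W). There exist*

- *$\delta>0$ and a cutoff $0\le\chi\le1$, supported near $0$ and equal to $1$ on $[-\delta,\delta]$,*
- *real symbols $F(\xi;h)=F_0(\xi)+O(h)$ and $V_0(\theta;h),\dots,V_{k-2}(\theta;h)$,*
- *an operator $J:L^2(\mathbb T)\to L^2(X)$ with $J^*J=\Pi_\delta$, which over $\{|\xi|<\delta\}$ is a microlocally unitary Fourier integral operator quantizing $\kappa$,*

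*such that*
$$\hat N=\chi F+(1-\chi)\xi^k+h\sum_{j=0}^{k-2}\mathrm{Op}(V_j\xi^j)\tag{2}$$
*satisfies $(PJ-J\hat N)\Pi_{\delta/2}\equiv0$.*

*If (G) also holds, there is $\epsilon_0>0$ such that $E_n(P)-E_n(\hat N)$ is negligible, uniformly over all $n$ for which one of these two numbers is at most $\epsilon_0$.*

For $k=2$, the Morse lemma puts (2) in the form $g_h(hD_\theta)^2+hV_h(\theta)$. So the smooth case with $k=2$ is the theorem of [DV], and the other cases are new.

**Theorem 2 (no remainder).** *In the analytic case, assume (W) and (G). Then the analytic symbols $F,V_j$ in Theorem 1 can be chosen so that the following holds for some $\epsilon>0$ independent of $h$. There is a unitary operator*
$$U:\operatorname{ran}\mathbf 1_{(-\infty,\epsilon]}(P)\to\operatorname{ran}\mathbf 1_{(-\infty,\epsilon]}(\hat N)$$
*such that $UP=\hat NU$ exactly, and $U=J^*+O(e^{-c/h})$ on its domain.*

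*In particular, $P$ and $\hat N$ have the same eigenvalues in $(-\infty,\epsilon]$, with the same multiplicities.*

Exactness is claimed only in the analytic case. The next theorem is new already for smooth non-degenerate wells.

**Theorem 3 (differential normal form).** *Assume (W) and (G). There are $\epsilon>0$, a negligible $r_h>0$, and real symbols $c_j(E;h)$, $W_j(\theta;h)$ with the following property. Let $\mu_0(E)\le\mu_1(E)\le\cdots$ be the eigenvalues of the differential operator*
$$\hat H(E)=\xi^k+\sum_{j=0}^{k-1}c_j(E;h)\xi^j+h\sum_{j=0}^{k-2}\mathrm{Op}(W_j\xi^j).$$
*Then, for all $n$ and all $|E|\le\epsilon$,*
$$E<E_n(P)-r_h\ \Rightarrow\ \mu_n(E)>0,\qquad E>E_n(P)+r_h\ \Rightarrow\ \mu_n(E)<0.$$

The potentials $W_j$ do not depend on $E$. For $k=2$, put $W=W_0$, $\alpha=I_0-c_1/2$ and $\lambda=c_1^2/4-c_0$. Then $\hat H(E)=(hD_\theta-\alpha)^2+hW-\lambda$. Let $\Delta_h(\lambda)$ be the trace of the monodromy over $[0,2\pi]$ of $-h^2y''+hWy=\lambda y$. Up to a negligible error, the spectrum of $P$ in a fixed window is therefore given by the single equation
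$$\boxed{\ \Delta_h\big(\lambda(E;h)\big)=2\cos\big(2\pi\alpha(E;h)/h\big).\ }$$
This needs no Morse or symmetry assumption on $p_1$, and it is uniform across mini-wells and mini-saddles.

**Corollary 4 (tunnelling).** *In the analytic case, assume (W), (G), $k=2$, $X=\mathbb R$ and $p(-z)=p(z)$. Suppose that $v(\theta)=p_1(\kappa(\theta,I_0))$ attains its minimum at exactly two points, both non-degenerate. Write $F_0=f_2\xi^2+f_3\xi^3+\cdots$. Let $\beta(h)$ be the width of the lowest band of $-f_2h\partial_\theta^2+v$ on $L^2(\mathbb R)$. Then*
$$E_1(P)-E_0(P)=h\,\beta(h)\Big(\big|\sin\pi(I_0/h+\phi_1)\big|+O(h^{1/4})\Big),$$
*where*
$$\phi_1=\frac{f_3(\operatorname{av}v-\min v)}{2f_2^2}-\frac{\operatorname{av}\partial_I(p_1\circ\kappa)|_{I=I_0}}{2f_2}.$$

By Simon's theorem [Si],
$$\sqrt h\,\log\beta(h)\to-\int_0^\pi\sqrt{(v-\min v)/f_2}\,d\theta.\tag{3}$$
So this splitting is invisible to an $O(h^\infty)$ normal form. Oscillating splittings of this kind were predicted for the parametric oscillator in [MD].

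## 2. Calculus on the cylinder

Fix small $R,R'\in(0,1]$ and let $K=\mathbb T\times\{|\xi|\le R\}\times\{|E|<R'\}$. The last two factors are real intervals in the smooth case and complex discs in the analytic case. The parameter $E$ is used only for Theorem 3.

A *formal symbol* is a series $a=\sum h^na_n$ with smooth coefficients on $K$. In the analytic case we require that, for some $r>0$, the $a_n$ be holomorphic and bounded by $C^{n+1}n!$ on
$$\{|\operatorname{Im}\theta|<r,\ |\xi|<R+r,\ |E|<R'\}.$$
Every formal symbol is the expansion of a symbol, unique up to a negligible term: use Borel's lemma, or sum over $n\le c/h$. We use the same letter for both.

The Moyal product is $a\#b=\sum_jM_j(a,b)$, where
$$M_j(a,b)=\frac1{j!}\Big(\frac h{2i}\Big)^j(\partial_\xi\partial_{\theta'}-\partial_\theta\partial_{\xi'})^ja(\theta,\xi)b(\theta',\xi')\Big|_{\theta'=\theta,\ \xi'=\xi}.$$
Commutators, inverses and roots of formal symbols refer to $\#$. Conjugation $a\mapsto\bar a$ and reality refer to values at real points.

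In the analytic case we use a variant of the Boutet de Monvel–Krée norms [BK]:
$$|a_n|_l=\max_{i+j=l}\sup_K|\partial_\theta^i\partial_\xi^ja_n|,\qquad \|a\|=\sum_{n,l\ge0}\frac{n!\,T^n\rho^l}{(2n+l)!}|a_n|_l,\qquad 0<T\le\rho^2\le1.$$
Let $\mathcal B$ be the resulting Banach space. By Cauchy's estimates, each formal symbol lies in $\mathcal B$ for small $\rho,T$. For fixed $\rho$ we have $\|a-a_0\|=O(T)$.

Conversely, $|a_n|_l\le\|a\|(16/T)^nn!\,(2/\rho)^ll!$. So elements of $\mathcal B$ are formal symbols with $r=\rho/8$, uniformly on bounded sets.

**Lemma 5.** *We have*
$$\|ab\|\le\|a\|\|b\|,\quad\|a\#b-ab\|\le T\rho^{-2}\|a\|\|b\|,\quad\|ha\|\le T\|a\|,\quad\|h\partial_\theta a\|\le T\rho^{-1}\|a\|.$$

*Proof.* Put $n=n_1+n_2+j$ and $l=l_1+l_2$. By Leibniz's rule, $\|M_j(a,b)\|$ is at most the sum of the terms
$$\frac{n!\,T^n\rho^l}{(2n+l)!\,j!}\binom l{l_1}|a_{n_1}|_{l_1+j}|b_{n_2}|_{l_2+j}.$$
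The ratio of such a term to the corresponding term of $\|a\|\|b\|$ is
$$\Big(\frac T{\rho^2}\Big)^j\frac{n!}{n_1!\,n_2!\,j!}\binom l{l_1}\binom{2n+l}{2n_1+j+l_1}^{-1}.$$
Vandermonde's identity and the expansion of $(t^2+2t+1)^n$ give
$$\binom{2n+l}{2n_1+j+l_1}\ge\binom l{l_1}\binom{2n}{2n_1+j}\ge\binom l{l_1}\frac{2^j\,n!}{n_1!\,n_2!\,j!}.$$
Hence $\|M_j(a,b)\|\le(T/2\rho^2)^j\|a\|\|b\|$, which proves the first two bounds. The last two follow by comparing weights. ∎

Power series in a formal symbol with zero principal part therefore converge for small $T$. In particular, formal symbols with nonvanishing principal part are invertible. Also, if $g$ is real and $\bar b_0g_0b_0=1$, then
$$b=b_0\#(\bar b_0\#g\#b_0)^{-1/2}\quad\text{satisfies}\quad\bar b\#g\#b=1.\tag{4}$$
In the smooth case the same series converge $h$-adically.

**Lemma 6.** *Let $a,b$ be symbols and $\delta'<\delta''\le\delta\le R$. Then $\mathrm{Op}_\delta(a)=O(1)$, and*
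$$(1-\Pi_{\delta''})\mathrm{Op}_\delta(a)\Pi_{\delta'}\equiv0,\qquad \mathrm{Op}_\delta(a)\mathrm{Op}_\delta(b)\Pi_{\delta'}\equiv \mathrm{Op}_\delta(a\#b)\Pi_{\delta'}.$$
*In the analytic case this is uniform on bounded subsets of $\mathcal B$.*

*Proof.* Fourier coefficients decay rapidly, and exponentially in the analytic case. Schur's test gives the first two claims.

With $\xi=(\xi_m+\xi_n)/2$, the $(m,n)$ entry of the product is
$$\sum_{j+l=m-n,\ |\xi_{n+l}|\le\delta}\hat a_j(\xi+hl/2)\,\hat b_l(\xi-hj/2).$$
Taylor expansion in the two shifts gives the Moyal series. The excluded indices have $|l|\ge(\delta-\delta')/h$, so their terms can be absorbed in the remainder.

In the analytic case the remainder of order $M$ has Schur norm at most
$$C^{M+1}h^M\sum_{j,l}(|j|+|l|)^Me^{-r(|j|+|l|)}\le C_1^{M+1}M!\,h^M.$$
Take $M=\lfloor c/h\rfloor$ with $c$ small. In the smooth case take $M$ fixed and arbitrary. ∎

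Put $\Lambda(\xi)=(1+\xi^2)^{k/2}$.

**Lemma 7.** *Let $Q=Q_0(\xi)+hQ_1$, with $|\langle Q_1e_n,e_m\rangle|\le d_{m-n}\Lambda(\xi_n)$. Assume that $d_j$ decays rapidly, and that $d_j=O(e^{-2r|j|})$ in the analytic case. Let $u\in H^k(\mathbb T)$ satisfy $Qu=\mu u$ and $\|u\|=1$. Suppose $Q_0-\mu\ge c\Lambda$ for $|\xi|\ge\tau$.*

*Then $\|\omega\Lambda u\|=O(1)$, where $\omega=e^{r(|\xi|-\tau)_+/h}$ in the analytic case, and $\omega=(1+(|\xi|-\tau)_+/h)^M$, for any $M$, in the smooth case.*

*Proof.* First replace $\omega$ by $\min(\omega,L)$. The ratio $\omega(\xi_m)/\omega(\xi_n)$ is at most $e^{r|m-n|}$, respectively $(1+|m-n|)^M$. Schur's test gives $\|\omega Q_1u\|\le C\|\omega\Lambda u\|$. The equation then gives
$$\|\omega\Lambda u\|\le\Lambda(\tau)+Cc^{-1}h\|\omega\Lambda u\|.$$
Absorb the last term and let $L\to\infty$. ∎

For fixed $\tau'>\tau$ it follows that $\Lambda(1-\Pi_{\tau'})u\equiv0$. An orthonormal family of such eigenvectors therefore has at most $2\operatorname{tr}\Pi_{\tau'}=O(1/h)$ members. Hence the same conclusion holds for all unit vectors in its span.

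## 3. Formal normal forms

We treat two cases together. Primes on $F_0$ and $H_0$ denote $\partial_\xi$.

**Case I.** There is no parameter $E$, and $H_0=F_0$. Let $\mathcal W$ be the space of functions $f(\xi)+\sum_{j\le k-2}v_j(\theta)\xi^j$.

**Case II.** Here $k$ is even. The Weierstrass or Malgrange preparation theorem gives a function $e(\xi,E)$, positive at real points, such that $H_0=e\cdot(F_0-E)$ is a real monic polynomial in $\xi$ with $H_0(\xi,0)=\xi^k$. Let $\mathcal W$ be the space of functions $\sum_{j<k}c_j(E)\xi^j+\sum_{j\le k-2}v_j(\theta)\xi^j$.

Choose $R$, and then $R'$, so small that $e$ and $F_0'/\xi^{k-1}$ do not vanish near $\overline K$, and the roots of $H_0$ lie in $|\xi|<R/2$.

**Lemma 8.** *There are linear operators $\mathsf b,\mathsf s,\mathsf w$, acting coefficientwise and preserving reality, such that*
$$y=H_0'\,\mathsf by+H_0\,\mathsf sy+\mathsf wy,\qquad\operatorname{av}\mathsf by=0,\qquad\mathsf wy\in\mathcal W[[h]].$$
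*In Case I, $\mathsf s=0$. In the analytic case, for small fixed $\rho$, these operators are bounded on $\mathcal B$ uniformly in $T$.*

*Proof.* Write
$$y-\operatorname{av}y=\sum_{j\le k-2}v_j(\theta)\xi^j+\xi^{k-1}y_1+Ey_2,$$
where $y_1,y_2$ have zero average. In Case I we have $y_2=0$, the function $\xi^{k-1}$ is a multiple of $F_0'$, and $\operatorname{av}y\in\mathcal W[[h]]$.

In Case II, the ideal $(H_0,H_0')$ of functions of $(\xi,E)$ equals $(F_0-E,F_0')=(E,\xi^{k-1})$. This handles the last two terms. We then divide $\operatorname{av}y$ by the monic polynomial $H_0$, with a remainder of degree less than $k$. In the smooth case this is Mather's division theorem [Ma], which does not shrink the domain.

It remains to check boundedness. Averaging, restriction to $E=0$ and division by $E$ commute with $\partial_\theta,\partial_\xi$ and are bounded in the sup norm. Multiplications are bounded by Lemma 5.

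Now consider a division $y=Ds+w$, where $D=\xi^{k-1}$ or $D=H_0$. The remainder is
$$w=\frac1{2\pi i}\oint_{|\zeta|=R}\frac{y(\theta,\zeta,E)}{D(\zeta,E)}\,\frac{D(\zeta,E)-D(\xi,E)}{\zeta-\xi}\,d\zeta.$$
Its coefficients, as a polynomial in $\xi$, are integrals of $y$ against fixed bounded functions. Hence $\|w\|\le C\|y\|$.

By the maximum principle, the suprema defining $\|s\|$ may be taken over $|\xi|=R$. Near that set $1/D$ is holomorphic. The product estimate of Lemma 5, with suprema over that set, gives $\|s\|\le C\|y-w\|$. ∎

For $k=2$, Case I is the cohomological equation of [DV]. Case II is in the spirit of Colin de Verdière's semiclassical versal deformations [C]. The important point is that division loses nothing in $\mathcal B$.

Let $\partial_\theta^{-1}$ denote the primitive with zero average, which is bounded on the zero-average part of $\mathcal B$. Since $H_0$ does not depend on $\theta$,
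$$\frac ih[H_0,a]=(H_0'+L)\partial_\theta a,\qquad L=\sum_{j\ge3\text{ odd}}\frac{\partial_\xi^jH_0}{j!}\Big(\frac{h\partial_\theta}{2i}\Big)^{j-1}.\tag{5}$$
Cauchy's estimates give $\|\partial_\xi^jH_0/j!\|\le C^{j+1}$. So $\|L\|=O(T^2)$ by Lemma 5.

**Proposition 9.** *Let $H=H_0+hq$ be a real formal symbol. There are an invertible formal symbol $B$ and a real formal symbol $w\in\mathcal W[[h]]$ such that*
$$\bar B\#H\#B=H_0+hw.$$
*In Case I, $\bar B\#B=1$.*

*Proof.* By (4) there is a unitary formal symbol $u$ with principal part $\exp(-i\partial_\theta^{-1}\mathsf bq_0)$. Transforming $H$ by $(1-\frac h2\mathsf sq_0)\#u$ replaces $q_0$ by
$$q_0-H_0\mathsf sq_0-H_0'\mathsf bq_0=\mathsf wq_0.$$
So we may assume $q_0\in\mathcal W$.

For an unknown real formal symbol $y$ with $y_0=0$, put
$$a=-\tfrac12\partial_\theta^{-1}\mathsf by,\qquad s=-\tfrac12\mathsf sy,\qquad w=q_0+\mathsf wy,$$
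$$B=(1+hs)\#(1+ia)\#(1-ia)^{-1}.$$
This $B$ is unitary when $s=0$. We have $(1+hs)\#H\#(1+hs)=H_0+h\tilde q$, where
$$\tilde q=q+s\#H+H\#s+hs\#H\#s.$$
The desired identity is equivalent to
$$(1-ia)\#(H_0+h\tilde q)\#(1+ia)=(1+ia)\#(H_0+hw)\#(1-ia).$$
After expanding and dividing by $h$, it becomes
$$\tilde q-w+\frac{2i}h[H_0,a]+i[\tilde q+w,a]+a\#(\tilde q-w)\#a=0.$$
By (5) and Lemma 8, this is $y=q-q_0+\mathcal G(y)$, where
$$\mathcal G(y)=(s\#H+H\#s-2H_0s)+hs\#H\#s-L\mathsf by+i[\tilde q+w,a]+a\#(\tilde q-w)\#a.$$
Note that $\mathcal G$ preserves reality and $\mathcal G(0)=0$. On series with zero principal part, it raises the $h$-adic order of differences. This settles the smooth case.

In the analytic case, fix $\rho$ and let $T\to0$. On the ball $\|y\|\le\sqrt T$, Lemmas 5 and 8 show that the first four terms of $\mathcal G$ have Lipschitz constant $O(T)$. The last term has Lipschitz constant $O(\sqrt T)$. Since $\|q-q_0\|=O(T)$, the contraction principle applies. ∎

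**Lemma 10.** *In the analytic Case I, let $N=F_0+hq$ be a real formal symbol, and let $\rho$, then $T$, be small. Every real $y\in\mathcal B$ can be written*
$$y=\frac ih[N,a]+w,$$
*with $a,w$ real, $w\in\mathcal W[[h]]$ and $\|a\|+\|w\|\le C\|y\|$.*

*Proof.* Take $a=\partial_\theta^{-1}\mathsf b\tilde y$ and $w=\mathsf w\tilde y$. The right side becomes $\tilde y+L\mathsf b\tilde y+i[q,a]$. As an operator applied to $\tilde y$, this is $1+O(T)$, so it is invertible. ∎

## 4. Proof of Theorem 1

### 4.1 Quantizing the action-angle map

We superpose coherent states, as in [PU]. Let
$$\varphi_z(y)=(\pi h)^{-1/4}e^{i\eta(y-x)/h-(y-x)^2/2h},$$
periodized in $y$ if $X=\mathbb T$. Put $S=\sigma+I\theta$, so that $dS=\eta\,dx+\theta\,dI$. For $|\xi_n|\le\delta_0$ define
$$J_0e_n=h^{-1/4}\int_{\mathbb T}e^{iS(\theta,hn)/h}\varphi_{\kappa(\theta,hn)}\,d\theta,$$
and let $J_0e_n=0$ otherwise. The integrand is periodic because $n\in\mathbb Z$.

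Let $\psi\in C_c^\infty(-\delta_0,\delta_0)$. By Poisson summation, the kernel of $J_0\psi(\xi)$ at $(y,\vartheta)$ is a constant times
$$h^{-3/2}\iint_{\mathbb R^2}\psi(\xi)\exp\frac ih\Big(S-I\vartheta+\eta(y-x)+\frac i2(y-x)^2\Big)d\theta\,dI,$$
where $(x,\eta)=\kappa(\theta,I)$. The differential of the phase in $(\theta,I)$ is
$$(\theta-\vartheta)\,dI+(y-x)(d\eta-i\,dx).$$
The forms $dI$ and $d\eta-i\,dx$ are independent over $\mathbb C$. So this is a non-degenerate phase of positive type that generates the real graph of $\kappa$. By the equivalence of phase functions [MS], $J_0$ is an ordinary elliptic Fourier integral operator of order zero over $\{|\xi|<\delta_0\}$.

**Lemma 11.** *For $a\in\{1,p,p\#p\}$ and small $\delta_0$, there is a real symbol $a^\flat$ with $J_0^*a^wJ_0\equiv \mathrm{Op}_{\delta_0}(a^\flat)$.*

*Proof.* In the smooth case this is the standard composition theorem. Consider the analytic case.

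Each $a$ satisfies (1) with some order function. For $p\#p$ this follows from Cauchy's estimates and the usual remainder formula. That formula writes the Moyal remainder of order $M$ as $h^M/M!$ times an average of Moyal products of $M$-th derivatives.

*Coherent state matrix elements.* Put $z_*=(z+z')/2$ and $\mathsf v=(\eta-\eta',x'-x)$. On $\mathbb R$,
$$\langle a^w\varphi_z,\varphi_{z'}\rangle=\frac{e^{i(\eta+\eta')(x'-x)/2h}}{\pi h}\int_{\mathbb R^2}a(z_*+w)e^{(-w\cdot w+iw\cdot\mathsf v)/h}dw.$$
Shift the contour by $is\mathsf v/|\mathsf v|$, where $s=\min(|\mathsf v|/2,s_0)$ and $s_0$ is small. For $z,z'$ a fixed distance apart or more, this gives the bound $O(e^{-c|z-z'|/h})$. In particular, the extra terms from periodization are negligible.

For $z'$ near $z$, the same shift gives exactly
$$e^{i(\eta+\eta')(x'-x)/2h-|z-z'|^2/4h}\,\tilde a,\qquad\tilde a=(e^{h\Delta/4}a)(z_*+i\mathsf v/2).$$
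By Taylor's formula for the heat semigroup, $\tilde a$ is an analytic symbol.

*Stationary phase.* Let $I=hn$, $I'=hm$, $z=\kappa(\theta,I)$ and $z'=\kappa(\theta',I')$. Then
$$\langle a^wJ_0e_n,J_0e_m\rangle\equiv h^{-1/2}\int_{\mathbb T}\int_{|\theta'-\theta|<c}e^{i\Phi/h}\,\tilde a\,d\theta'd\theta,$$
$$\Phi=S(\theta,I)-S(\theta',I')+\tfrac12(\eta+\eta')(x'-x)+\tfrac i4|z-z'|^2.$$
At $(\theta',I')=(\theta,I)$ we have
$$\Phi=\partial_{\theta'}\Phi=0,\qquad\partial_{\theta'}^2\Phi=\tfrac i2|\partial_\theta\kappa|^2,\qquad\partial_{I'}\Phi=-\theta.$$
At all other real points, $\operatorname{Im}\Phi>0$.

We apply analytic stationary phase with parameters [Sj, Chapter 2]. For $I,I'$ near $I_0$, it says that $h^{-1/2}$ times the inner integral equals $e^{i\Phi_c/h}$ times an analytic symbol in $(\theta,I,I')$, where $\Phi_c$ is the critical value. The identities above give $\Phi_c=(I-I')\Theta$, where $\Theta-\theta$ is holomorphic, periodic in $\theta$, and zero for $I=I'$.

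For small $\delta_0$, we can use $\Theta$ as the integration variable and move the contour back to $\mathbb T$. Put $j=m-n$ and $\xi=(\xi_m+\xi_n)/2$. The matrix element becomes
$$\int_{\mathbb T}e^{-ij\Theta}G(\Theta,\xi,hj;h)\,d\Theta,$$
where $G(\Theta,\xi,t;h)=\sum_lG^{(l)}t^l$ is an analytic symbol near $\xi=t=0$.

Set $a^\flat=2\pi\sum_{l\le c/h}(hD_\Theta)^lG^{(l)}$. This is an analytic symbol by Cauchy's estimates. Since $|hj|\le2\delta_0$, the omitted terms contribute $O(2^{-c/h})$ to each entry when $\delta_0$ is small. The matrices have size $O(1/h)$, so the norm estimate follows. By self-adjointness we may take $a^\flat$ real. ∎

### 4.2 The conjugation

Let $g=1^\flat$. Ellipticity gives $g_0>0$. After shrinking $R$, (4) and Proposition 9 (Case I) give a symbol $b$ with
$$\bar b\#g\#b=1,\qquad\bar b\#p^\flat\#b=N:=F+h\sum_{j\le k-2}V_j\xi^j.$$
Shrink $\delta_0$ below $R$. Take $\delta=\delta_0/2$ and $\operatorname{supp}\chi\subset(-R,R)$.

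The operator $J_1=J_0\mathrm{Op}_{\delta_0}(b)$ is microlocally unitary over $\{|\xi|<\delta_0\}$. The smooth calculus therefore gives the identity of formal series
$$\bar b\#(p\#p)^\flat\#b=N\#N.$$
Put $Q=\mathrm{Op}_{\delta_0}(N)$ and $D=(PJ_1-J_1Q)\Pi_\delta$. Then
$$D^*D=\Pi_\delta\big(J_1^*P^2J_1-QJ_1^*PJ_1-J_1^*PJ_1Q+QJ_1^*J_1Q\big)\Pi_\delta.$$
By Lemmas 6 and 11, each of the four products equals $\mathrm{Op}_\delta(N\#N)$ up to a negligible error. Hence $D\equiv0$.

Similarly $\Pi_\delta J_1^*J_1\Pi_\delta\equiv\Pi_\delta$. Let $J$ be the partial isometry in the polar decomposition of $J_1\Pi_\delta$. Then $J\equiv J_1\Pi_\delta$ and $PJ\equiv PJ_1\Pi_\delta=O(1)$. Also $\hat N\Pi_{\delta/2}\equiv\Pi_\delta Q\Pi_{\delta/2}\equiv Q\Pi_{\delta/2}$. This proves the first assertion.

### 4.3 The eigenvalues

Assume (G). Choose $\epsilon_0$ so that the sets where $p_0\le4\epsilon_0$ and where $\chi F_0+(1-\chi)\xi^k\le4\epsilon_0$ both lie over $\{|\xi|<\delta/4\}$. Let $\mathcal E_1$ be the spectral subspace of $\hat N$ for $(-\infty,3\epsilon_0]$.

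By Lemma 7, up to negligible errors, $J$ is isometric on $\mathcal E_1$ and intertwines $\hat N$ with $P$ there. So $P\equiv P_1\oplus P_2$ on $J\mathcal E_1\oplus(J\mathcal E_1)^\perp$, and the eigenvalues of $P_1$ are negligibly close to those of $\hat N|_{\mathcal E_1}$.

Let $Pu=Eu$ with $\|u\|=1$ and $E\le2\epsilon_0$. By microlocalization, $u=Ju'+O(h^\infty)$ with $u'\in\operatorname{ran}\Pi_{\delta/2}$. Since $J^*P=O(1)$, we get $(\hat N-E)u'=O(h^\infty)$. Hence $u\in J\mathcal E_1+O(h^\infty)$.

There are $O(1/h)$ such eigenvalues, so $P_2\ge2\epsilon_0-O(h^\infty)$. The min-max principle completes the proof. ∎

## 5. Proof of Theorem 2

We correct $F$ and the $V_j$ by exponentially small analytic terms, using a quantitative implicit function theorem. Fix $\rho,T$ as in Lemma 10, and fix $r$ as in Lemma 7 for $\hat N$.

Let $\tau>0$ be small, to be chosen in Step 2. Take $\epsilon<\epsilon_0/3$ such that $\chi F_0+(1-\chi)\xi^k\ge3\epsilon$ for $|\xi|\ge\tau$. Since there are $O(1/h)$ low eigenvalues, some $\epsilon'\in(\epsilon,2\epsilon)$ is at distance at least $h^2$ from the spectrum of $\hat N$. Put
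$$\Pi=\mathbf 1(\hat N<\epsilon'),\qquad\mathcal E=\operatorname{ran}\Pi,\qquad A=\hat N|_{\mathcal E},\qquad\Pi^P=\mathbf 1(P<\epsilon').$$
Give the space $\mathrm{Herm}(\mathcal E)$ of Hermitian operators the Hilbert–Schmidt norm.

The negligible errors in Steps 1 and 3 come from Section 4, from Lemma 6 with the fixed $\delta$, and from $\mathcal E\subset\mathcal E_1$, with polynomial losses. So they are at most $e^{-c_0/h}$ with **$c_0$ independent of $\tau$ and $\epsilon$**. Only the threshold for $h$ depends on those parameters. Set $\nu=c_0/10$.

### Step 1. A matrix equation

By Theorem 1, $\Pi^P$ and $\Pi$ have the same rank, and $(PJ-J\hat N)\Pi\equiv0$. The gap at $\epsilon'$ then gives $(1-\Pi^P)J\Pi\equiv0$. So the polar part of $\Pi^PJ\Pi$ is a unitary map $S:\mathcal E\to\operatorname{ran}\Pi^P$, with
$$S\equiv J|_{\mathcal E},\qquad A':=S^*PS\equiv A.$$

Let $\mathcal Y$ be the real Banach space of tuples $w=(f,v_0,\dots,v_{k-2})$, where $f$ is bounded and holomorphic on $|\xi|<R+\rho/8$, each $v_j$ is bounded and holomorphic on $|\operatorname{Im}\theta|<\rho/8$, and all are real at real points. Put
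$$\hat w=\chi f+\sum_j\mathrm{Op}(v_j\xi^j).$$
Then $\|\hat w(\hat N+i)^{-1}\|\le C\|w\|$.

For $\|w\|\le h^5$, let $\Pi_w$ be the Riesz projection of $\hat N+\hat w$ for the circle with diameter $[-1,\epsilon']$. By a Neumann series, it extends holomorphically to complex $w$, and $\Pi_w-\Pi=O(h^{-4}\|w\|)$. For real $w$ it equals $\mathbf 1(\hat N+\hat w<\epsilon')$.

Let $G_w=\Pi\Pi_w|_{\mathcal E}$ and $S_w=\Pi_wG_w^{-1/2}$. For real $w$, the map $S_w:\mathcal E\to\operatorname{ran}\Pi_w$ is unitary. For $Y\in\mathrm{Herm}(\mathcal E)$ define
$$\Psi(Y,w)=e^{-iY}G_w^{-1/2}\,\Pi(\hat N+\hat w)S_w\,e^{iY}\in\mathrm{Herm}(\mathcal E).$$
For real $w$, this is $\hat N+\hat w$ transported to $\mathcal E$ by $S_we^{iY}$.

We have $\Psi(0)=A$. Since $\Pi\,(d\Pi_w|_{w=0})\,\Pi=0$,
$$d\Psi_0(Y,w)=i[A,Y]+\Pi\hat w\Pi.$$
By Cauchy's estimates, $d^2\Psi=O(h^{-C})$ on the ball of radius $h^5/2$. We will solve $\Psi(Y,w)=A'$.

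### Step 2. Analytic symbols detect every low-energy matrix

**Claim.** *If $\tau$ is small enough, then for each $Z\in\mathrm{Herm}(\mathcal E)$ of norm $1$ there is a real $y\in\mathcal B$ with*
$$\|y\|\le1,\qquad\operatorname{tr}(Z\,\mathrm{Op}_\delta(y))\ge e^{-\nu/h}.$$

Extend $Z$ by zero, and put $Z_{mn}=\langle Ze_n,e_m\rangle$. By Lemma 7,
$$|Z_{mn}|\le\|\Pi e_m\|\,\|\Pi e_n\|\le Ch^{-1}e^{-r[(|\xi_m|-\tau)_++(|\xi_n|-\tau)_+]/h}.\tag{6}$$
So the block $|\xi_m|,|\xi_n|\le2\tau$ has Hilbert–Schmidt norm $1-o(1)$. It has at most $(4\tau/h+1)^2$ entries. If $\tau\le1/10$, one of them has modulus at least $h$. Let $j=m-n$ for this entry, so that $|j|\le4\tau/h$.

Set $y_t=e^{-ij\theta+it\xi/h}$. Here the numerical value of $h$ is frozen, and $y_t$ is regarded as a formal symbol with a single coefficient. Consider the entire function
$$\zeta(t)=\operatorname{tr}(Z\,\mathrm{Op}_\delta(y_t))=\sum_{m-n=j,\ |\xi_m|,|\xi_n|\le\delta}Z_{mn}e^{it(\xi_m+\xi_n)/2h}.$$
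Its frequencies differ by integers, so $\sup_{[-\pi,\pi]}|\zeta|\ge h$. By (6),
$$|\zeta(t)|\le\mathcal M:=Ch^{-2}e^{2r\tau/h}\qquad\text{for }|\operatorname{Im}t|\le r.$$

Let $t_0=\min(\nu/4,1)$. Apply the two-constants theorem in this strip, slit along $[-t_0,t_0]$. It gives $\varkappa\in(0,1)$, depending only on $t_0$ and $r$, such that
$$h\le\Big(\sup_{[-t_0,t_0]}|\zeta|\Big)^{\varkappa}\mathcal M^{1-\varkappa}.$$
Hence $|\zeta(t)|\ge e^{-3r\tau/(\varkappa h)}$ for some real $t$ with $|t|\le t_0$. Since $R,\rho\le1$, the definition of the norm gives $\|y_t\|\le e^{(2t_0+4\tau)/h}$.

Now fix $\tau<\min(\delta/4,1/10)$ with $3r\tau/\varkappa+4\tau<\nu/4$. A suitable real multiple of $\cos(t\xi/h-j\theta)$ or of $\sin(t\xi/h-j\theta)$ then proves the claim.

### Step 3. A right inverse for $d\Psi_0$

Given $Z$, take $y$ from the claim and write $y=\frac ih[N,a]+w$ by Lemma 10. Sum the series $a,w$ over $n\le c/h$. Then $w$ is bounded in $\mathcal Y$. Put $Y=h^{-1}\Pi\,\mathrm{Op}_\delta(a)\Pi$.

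The projection $\Pi$ commutes with $\hat N$, and $\Pi\equiv\Pi_{\delta/2}\Pi$. So the uniform statement in Lemma 6 gives
$$d\Psi_0(Y,w)\equiv\Pi\,\mathrm{Op}_\delta(y)\Pi,\qquad\|(Y,w)\|\le h^{-2}.$$

Thus every linear functional of norm $1$ on $\mathrm{Herm}(\mathcal E)$ exceeds $e^{-2\nu/h}$ somewhere on the image of the unit ball under $d\Psi_0$. This image is convex, so it contains the open ball of radius $e^{-2\nu/h}$.

Choose preimages of an orthonormal basis, which has $O(h^{-2})$ elements. We obtain a linear right inverse $\mathcal R$ of $d\Psi_0$ with
$$\|\mathcal R\|\le Ch^{-1}e^{2\nu/h}.$$

### Step 4. Conclusion

On the ball $\|Z\|\le e^{-c_0/(2h)}$, the map
$$Z\mapsto A'-A-\big(\Psi(\mathcal RZ)-A-Z\big)$$
has Lipschitz constant $O(h^{-C}e^{(4\nu-c_0/2)/h})=o(1)$. Since $\|A'-A\|\le e^{-c_0/h}$, it has a fixed point $Z$. Then $(Y,w)=\mathcal RZ$ is exponentially small and $\Psi(Y,w)=A'$.

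Replace $F$ by $F+f$ and $V_j$ by $V_j+v_j/h$. These are analytic symbols with unchanged expansions, and $\hat N$ becomes $\hat N+\hat w$.

The operator $U=S_we^{iY}S^*$ is unitary from $\operatorname{ran}\Pi^P$ onto $\operatorname{ran}\Pi_w$. It satisfies $UP=(\hat N+\hat w)U$ and $U\equiv J^*\Pi^P$. Restricting it to energies at most $\epsilon$ proves Theorem 2. ∎

## 6. Proof of Theorem 3

Apply Proposition 9 (Case II) to $e^{1/2}\#(N-E)\#e^{1/2}$, where $e^{1/2}$ is the pointwise square root. We obtain an invertible symbol $B$, depending on $E$, with
$$\bar B\#(N-E)\#B=H:=\xi^k+\sum_{j<k}c_j(E;h)\xi^j+h\sum_{j\le k-2}W_j(\theta;h)\xi^j.\tag{7}$$
Shrink $\delta$ to fit the domain of $B$. Take $\epsilon<\epsilon_0/2$ so small that Lemma 7 applies with $\tau=\delta/4$ in two situations: to the eigenvalues of $\hat N$ up to $\epsilon$, and to the nonpositive eigenvalues of $\hat H(E)$ for $|E|\le\epsilon$. All errors below are uniform in $n$ and $E$.

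Suppose $\mu_n(E)\le0$. Let $u$ be a unit vector in the span of the first $n+1$ eigenvectors of $\hat H(E)$, and put $u'=\mathrm{Op}_\delta(B)u$. Lemmas 6 and 7 and (7) give
$$\langle(\hat N-E)u',u'\rangle\equiv\langle\hat H(E)u,u\rangle\le0,\qquad \mathrm{Op}_\delta(B^{-1})u'\equiv u.$$
The second relation gives $\|u'\|\ge c$. By min-max and Theorem 1, $E_n(P)\le E+r_h$ for a negligible $r_h$. This is the first implication.

Now suppose $E_n(P)<E-r_h$. After enlarging $r_h$, Theorem 1 gives $E_n(\hat N)<E-r_h/2$. Let $u$ be a unit vector in the span of the first $n+1$ eigenvectors of $\hat N$, and put $u'=\mathrm{Op}_\delta(B^{-1})u$. Then
$$\langle\hat H(E)u',u'\rangle\equiv\langle(\hat N-E)u,u\rangle\le-r_h/2.$$
The error here does not depend on $r_h$, so we may choose $r_h$ larger than four times that error. Then $\hat H(E)$ is negative definite on a space of dimension $n+1$, and $\mu_n(E)<0$. ∎

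## 7. Proof of Corollary 4

**Symmetry.** The map $z\mapsto-z$ preserves each level curve near $\gamma$ and commutes with the Hamiltonian flow. It is an involution without fixed points there, so it acts as $\theta\mapsto\theta+\pi$. It also preserves $\eta\,dx$, so $\sigma$ is $\pi$-periodic.

It follows that $J_0e_n$ has parity $(-1)^n$, and that the formal symbols $a^\flat$ are $\pi$-periodic. Every operation in Section 3 preserves this property. So we may take $W$ to be $\pi$-periodic.

**Leading coefficients.** We use the improved Egorov theorem [HiS, Theorem 2.4]. It provides a microlocally unitary quantization of $\kappa$ that transforms Weyl symbols by $\kappa$ modulo $O(h^2)$, with a Floquet condition given by the action and the Maslov index.

Our $J$ differs from that quantization by a multivalued unitary pseudodifferential operator. A simple plane loop has Maslov index $\pm2$. So the subprincipal part of $N$ is
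$$N_1=p_1\circ\kappa+F_0'(\xi)\,(n_*+\partial_\theta\psi),\qquad n_*\in\tfrac12+\mathbb Z,$$
for some periodic function $\psi(\theta,\xi)$.

The coefficient of $h$ in (7) is $eN_1+H_0'\partial_\theta a+H_0s$ for some periodic $a,s$. At $E=0$ we have
$$H_0=\xi^2,\qquad e=f_2^{-1}-f_3f_2^{-2}\xi+O(\xi^2),\qquad\partial_EH_0=-e+O(\xi^2).$$
Compare the coefficients of $\xi^0$, and the averaged coefficients of $\xi^1$. After moving a constant from $c_0$ into $hW$, we get
$$W=v/f_2+O(h),\qquad\lambda=E/f_2+O(E^2+h^2),\qquad\partial_E\lambda=1/f_2+O(|E|+h),\tag{8}$$
$$\alpha=I_0+h(\phi_1-n_*)-\frac{f_3}{2f_2^2}(E-h\min v)+O(E^2+h^2).\tag{9}$$

**The lowest band.** Let $\Delta$ and $\Delta^0$ be the discriminants over the period $\pi$ of $-h\partial_\theta^2+W$ and $-h\partial_\theta^2+v/f_2$. They are entire of order $1/2$, and their ratio tends to $1$ at $-\infty$; see [MW].

Their zeros $m_n$ and $m_n^0$ are the eigenvalues with Floquet multiplier $i$. So $|m_n-m_n^0|\le Ch$ by (8). The harmonic approximation and comparison with the free operator give
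$$m_0^0=\min v/f_2+O(\sqrt h),\qquad m_n^0-m_0^0\ge c\max(\sqrt h,hn^2)\quad(n\ge1).$$
Hence $\sum_{n\ge1}h/(m_n^0-m_0^0)=O(h^{1/4})$.

Put $D_h=|(\Delta^0)'(m_0^0)|$. For $\mu=m_0^0+O(h)$, Hadamard's factorization gives
$$\Delta(\mu)=D_h(m_0-\mu)\prod_{n\ge1}\frac{m_n-\mu}{m_n^0-m_0^0}=D_h(m_0-\mu)\big(1+O(h^{1/4})\big).$$
The same formula holds for $\Delta^0$, with $m_0^0$ in place of $m_0$. The first band of the second operator has width $\beta(h)/f_2$, which is exponentially small by (3). Evaluating at its endpoints gives
$$\beta(h)/f_2=4D_h^{-1}\big(1+O(h^{1/4})\big).$$

The two lowest eigenvalues $\ell_0(\phi)\le\ell_1(\phi)$ of $h(D_\theta-\phi)^2+W$ on $\mathbb T$ are the solutions of $\Delta=\pm2\cos\pi\phi$ in the first band. Uniformly in $\phi$, we therefore have
$$\ell_{0,1}(\phi)=m_0\mp\frac{\beta(h)}{2f_2}\Big(|\cos\pi\phi|+O(h^{1/4})\Big).\tag{10}$$

**Conclusion.** Min-max applied to (2) gives $E_0(P),E_1(P)=O(h)$. By Theorem 3, for $n=0,1$ there is $E_n^*=E_n(P)+O(e^{-c/h})$ with
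$$\lambda(E_n^*)=h\,\ell_n\big(\alpha(E_n^*)/h\big).$$
By (8) and (10), $E_n^*=h\min v+O(h^{3/2})$. By (9),
$$\alpha(E_n^*)/h=I_0/h+\phi_1-n_*+O(\sqrt h).$$
Subtract the two equations for $\lambda(E_n^*)$, and use (8), (10) and $n_*\in\frac12+\mathbb Z$. This gives the stated formula for $E_1^*-E_0^*$. By (3), the error $O(e^{-c/h})$ is absorbed in $O(h^{5/4}\beta(h))$. ∎

## References

- [BHR1] V. Bonnaillie-Noël, F. Hérau, N. Raymond, *Semiclassical tunneling and magnetic flux effects on the circle*, arXiv:1505.04524.
- [BHR2] V. Bonnaillie-Noël, F. Hérau, N. Raymond, *Purely magnetic tunneling effect in two dimensions*, Invent. Math. 227 (2022).
- [BK] L. Boutet de Monvel, P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier 17 (1967).
- [C] Y. Colin de Verdière, *Singular Lagrangian manifolds and semiclassical analysis*, Duke Math. J. 116 (2003).
- [De] A. Deleporte, *Low-energy spectrum of Toeplitz operators with a miniwell*, Comm. Math. Phys. 378 (2020).
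- [DL] A. Deleporte, Y. Le Floch, *Regular Bohr–Sommerfeld rules for non-self-adjoint Berezin–Toeplitz operators and complex Lagrangian states*, arXiv:2504.00965.
- [DR] A. Duraffour, N. Raymond, *An example of accurate microlocal tunneling in one dimension*, arXiv:2407.03747.
- [Du] A. Duraffour, *Analytic microlocal Bohr–Sommerfeld expansions*, arXiv:2501.06046.
- [DV] A. Deleporte, S. Vũ Ngọc, *Uniform spectral asymptotics for semiclassical wells on phase space loops*, arXiv:2002.00234.
- [HiS] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I*, Ann. Henri Poincaré 5 (2004).
- [HS1] B. Helffer, J. Sjöstrand, *Puits multiples en limite semi-classique V: étude des minipuits*, in Current Topics in Partial Differential Equations (1986).
- [HS2] B. Helffer, J. Sjöstrand, *Semi-classical analysis for Harper's equation III*, Mém. Soc. Math. France 39 (1989).
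- [Ma] J. Mather, *Stability of $C^\infty$ mappings I: the division theorem*, Ann. of Math. 87 (1968).
- [MD] M. Marthaler, M. I. Dykman, *Quantum interference in the classically forbidden region: a parametric oscillator*, arXiv:cond-mat/0703469.
- [MS] A. Melin, J. Sjöstrand, *Fourier integral operators with complex-valued phase functions*, Lecture Notes in Math. 459 (1975).
- [MW] W. Magnus, S. Winkler, *Hill's Equation*, Interscience (1966).
- [PU] T. Paul, A. Uribe, *A construction of quasi-modes using coherent states*, Ann. Inst. H. Poincaré Phys. Théor. 59 (1993).
- [Re] N. Réguer, *Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity*, arXiv:2603.15090.
- [Si] B. Simon, *Semiclassical analysis of low lying eigenvalues III: width of the ground state band in strongly coupled solids*, Ann. Physics 158 (1984).
- [Sj] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).
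- [Z] M. Zworski, *Semiclassical Analysis*, American Mathematical Society (2012).
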